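# Linear multiplicative weights in congestion games: a counterexample, and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Palaiopanos, Panageas and Piliouras state that in every congestion game, the linear multiplicative weights update decreases the expected potential at all learning rates that keep its multipliers positive. This statement cannot be proved at full strength, because it is false: a game with four players and two links has an orbit of period two. We show that it becomes true when the rates are at most the reciprocal of the largest *potential*, and that the constant in this bound is optimal. The proof is one chain of inequalities and uses only $\log x\le x-1$. The same chain covers every instance in which the published argument is valid. A separate short argument proves the original statement in full for two players, the largest number for which it holds.

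## 1. Statement and background

### Setting

A congestion game has $N$ players and finitely many edges $e$ with positive cost functions $c_e$. Player $i$ chooses a set of edges $s_i\in S_i$. If $\ell_e(s)$ players use $e$ in the profile $s$, then player $i$'s cost and Rosenthal's potential [11] are
$$c_i(s)=\sum_{e\in s_i}c_e(\ell_e(s)),\qquad \Phi(s)=\sum_e\sum_{k=1}^{\ell_e(s)}c_e(k).$$
The difference $\Phi-c_i$ is the potential of the game with player $i$ deleted. Hence
$$\Phi-c_i\ \text{ is nonnegative and does not depend on } s_i. \tag{1}$$

Let $\Delta$ be the set of mixed profiles $p=(p_{i\gamma})$. Write $c_{i\gamma}=c_{i\gamma}(p)$ for player $i$'s expected cost when she plays $\gamma$. Put
$$\hat c_i=\sum_\gamma p_{i\gamma}c_{i\gamma},\qquad \Psi(p)=\mathbb E_{s\sim p}\,\Phi(s),\qquad M=\max_{i,s}c_i(s).$$
Rates $\epsilon_i>0$ are *admissible* if $\epsilon_ic_i(s)<1$ for all $i$ and $s$. The linear multiplicative weights update is
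$$p'_{i\gamma}=p_{i\gamma}\,\frac{1-\epsilon_ic_{i\gamma}}{1-\epsilon_i\hat c_i}. \tag{2}$$
We say that *descent holds* if $\Psi(p')<\Psi(p)$ for every $p\in\Delta$ with $p'\ne p$.

The main theorem of [10] (Theorem 4.1 in the arXiv version, whose numbering we use) states that descent holds in every congestion game at all admissible rates. Theorem 4.5 there deduces convergence to fixed points. Theorem 4.6 deduces that interior orbits converge to Nash equilibria when the fixed points are isolated.

Section 3.4 of [10] uses the slightly stronger hypothesis $\epsilon_iM<1$. All our counterexamples satisfy it too.

### Results

**Theorem 1 (counterexample).** There is a game with four players, two identical links with strictly increasing costs, and a common admissible rate, in which (2) has finitely many fixed points and an interior orbit of period two. Thus Theorems 4.1, 4.5 and 4.6 of [10] are false as stated.

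**Theorem 2 (corrected theorem).** Let the rates be admissible, and suppose that one of the following holds:

- **(a)** $\epsilon_i\max\Phi\le1$ for all $i$;
- **(b)** $N\le2$;
- **(c)** $\epsilon_iM<1/(1+\sqrt{N/2})$ for all $i$.

Then descent holds, and every limit point of every orbit is a fixed point. If the fixed points are isolated, then every orbit converges, and every orbit starting in the interior of $\Delta$ converges to a Nash equilibrium.

Part (a) is the main repair. Proposition 3 extends it to every instance for which the polynomial required in [10] exists. Section 7 shows that each part is sharp: the constant $1$ in (a), the number $2$ in (b), and the order $N^{-1/2}$ in (c) cannot be improved.

The results of [10] on the exponential update are unaffected. By (b), its two-player comparison of the two updates also stands.

### Previous work and what is new

The argument of [10] constructs an auxiliary polynomial, argues that its coefficients are nonnegative, homogenizes it, and applies the Baum–Eagon inequality [1]. The shortest proof of that inequality known to me is the logarithmic argument of Baum, Petrie, Soules and Weiss [2], familiar from the EM algorithm. Either route needs the polynomial, which is where the error lies. I know of no earlier correction.

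Our proof of (a) takes the use of the logarithm from [2] and applies it directly to the game. It needs no polynomial, derivative, homogenization or quoted theorem.

For two players, convergence of (2) is known when payoffs are identical [8, 9], and in symmetric $2\times2$ congestion games played by one population [6]. The extremal proof of (b) appears to be new. Its key estimate is the elementary fact that a positive matrix does not expand Hilbert's projective metric [3].

For the exponential update, Kleinberg, Piliouras and Tardos [7] proved convergence results at small rates. Cen, Chen and Chi [4] proved monotonicity of the potential at rates of order $1/\min\{\sqrt N,\max\Phi\}$, for payoffs in $[0,1]$. Part (c) adapts their use of Pinsker's inequality. Instability that grows with the number of players was observed in related evolutionary models by Dindo and Tuinstra [5].

## 2. The counterexample

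**Proof of Theorem 1.** Each of four players chooses one of two links. Both links have costs
$$c(1),\,c(2),\,c(3),\,c(4)=1,\ 56,\ 57,\ 58,$$
and every rate is $1/60$, which is admissible.

Let every player choose link 1 with probability $1/3$. The expected costs of the two links are
$$\frac{8\cdot1+12\cdot56+6\cdot57+58}{27}=40,\qquad \frac{1+6\cdot56+12\cdot57+8\cdot58}{27}=55.$$
So the new probability of link 1 is
$$\frac{\frac13(60-40)}{\frac13(60-40)+\frac23(60-55)}=\frac23 .$$
The links are identical, so the next step returns to $1/3$.

It remains to count the fixed points. Let $x_i$ be player $i$'s probability of link 1. Let $D(x_j,x_k,x_l)$ be her expected cost on link 1 minus that on link 2, as a function of the other players' probabilities. When $0,1,2,3$ of the others use link 1, the cost difference is $-57,-1,1,57$. Thus $D$ is symmetric, strictly increasing in each argument, and nonzero at pure profiles.

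At a fixed point, $D=0$ for every player with $0<x_i<1$. So the number of these mixing players is not one. If $i$ and $j$ both mix, then $D(x_j,x_k,x_l)=0=D(x_i,x_k,x_l)$, which gives $x_i=x_j$. By strict monotonicity, the common probability of the mixing players is determined by the choices of the pure players. Hence there are finitely many fixed points. ∎

**The faulty step in [10].** The proof of Lemma 4.3 there differentiates the identity $\hat c_i=\Psi-\mathbb E[\Phi-c_i]$ with respect to $p_{i\gamma}$ and obtains $\partial\Psi/\partial p_{i\gamma}=c_{i\gamma}$. But the identity holds only on $\Delta$, and changing one coordinate leaves $\Delta$. For the polynomial $\Psi=\sum_s\Phi(s)\prod_jp_{js_j}$, the correct formula on $\Delta$ is
$$\frac{\partial\Psi}{\partial p_{i\gamma}}=c_{i\gamma}+\mathbb E[\Phi-c_i].$$
The top-degree coefficients of the auxiliary polynomial of [10] are then $M-\Phi(s)$, which can be negative.

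## 3. The short proof

Fix $p$. Strategies of probability zero keep probability zero, so we ignore them. From now on, $\mathbb E$ is expectation over $s\sim p$. Put
$$w_i(s)=\frac1{\epsilon_i}-c_i(s)>0,\qquad W_i=\mathbb E\,w_i,\qquad r_i(\gamma)=\frac{p'_{i\gamma}}{p_{i\gamma}}>0,$$
and regard $r_i=r_i(s_i)$ as a random variable. Then $\mathbb E\,r_i=1$, the density of $p'$ with respect to $p$ is $\prod_ir_i$, and the update (2) reads
$$\mathbb E[w_i\mid s_i]=W_i\,r_i. \tag{3}$$
The inequality $\log x\le x-1$, at $x=r_i$ and $x=1/r_i$, gives $\log r_i\le r_i-1\le r_i\log r_i$. Therefore
$$\mathbb E\log r_i\ \le\ 0\ \le\ \mathbb E[r_i\log r_i], \tag{4}$$
with both inequalities strict unless $p'_i=p_i$.

**Proof of descent under (a).** Let $F=\max\Phi-\Phi\ge0$. By (a) and (1),
$$w_i-F=(1/\epsilon_i-\max\Phi)+(\Phi-c_i)$$
is nonnegative and independent of $s_i$. So $\mathbb E[(w_i-F)\log r_i]\le0$ by (4). Using $x-1\ge\log x$, then this fact, and then (3), we get
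$$\Psi(p)-\Psi(p')=\mathbb E\Big[F\Big(\prod_ir_i-1\Big)\Big]\ \ge\ \sum_i\mathbb E[F\log r_i]\ \ge\ \sum_i\mathbb E[w_i\log r_i]\ =\ \sum_iW_i\,\mathbb E[r_i\log r_i].$$
By (4), the last sum is positive unless $p'=p$. ∎

### The same chain covers every valid case of the published argument

The proof in [10] needs a polynomial $Q$ with nonnegative coefficients such that, on $\Delta$,
$$Q+\Psi\ \text{ is constant},\qquad \partial Q/\partial p_{i\gamma}=1/\epsilon_i-c_{i\gamma}. \tag{5}$$
To cover all such cases, we only have to let $F$ split into pieces.

**Proposition 3.** Let the rates be admissible. Suppose that for each set $T$ of players there is a function $F_T\ge0$ of $(s_j)_{j\in T}$ such that
$$\Phi+\sum_TF_T\ \text{ is constant},\qquad F^i:=\sum_{T\ni i}F_T\le w_i\ \text{ for all } i.$$
Then descent holds. Such functions exist whenever some polynomial with nonnegative coefficients satisfies (5).

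*Proof.* Up to a constant, $w_i-F^i$ equals $(\Phi-c_i)+\sum_{T\not\ni i}F_T$. So it is independent of $s_i$, and it is nonnegative by assumption. Exactly as before,
$$\Psi(p)-\Psi(p')=\sum_T\mathbb E\Big[F_T\Big(\prod_{i\in T}r_i-1\Big)\Big]\ \ge\ \sum_i\mathbb E[F^i\log r_i]\ \ge\ \sum_iW_i\,\mathbb E[r_i\log r_i].$$

Given $Q$, let $F_T(s)$ be the sum of the terms of $Q$ that involve exactly the players in $T$, evaluated at the pure profile $s$. By (5), $\Phi+\sum_TF_T$ is constant. The operator $\sum_\gamma p_{i\gamma}\,\partial/\partial p_{i\gamma}$ multiplies each term by its degree in $p_i$. Applying it to $Q$ at $s$ and using (5) gives $w_i(s)\ge F^i(s)$. ∎

For example, in the balls-and-bins games of [10], all players choose among the same links, each with cost $c(k)=ak$. Take $F_{\{i,j\}}=a\,\mathbf 1[s_i\ne s_j]$ and all other $F_T=0$. Then $\Phi+\sum_TF_T=aN(N+1)/2$ and $c_i+F^i=aN=\max_sc_i(s)$. So in these games descent holds for every $N$ and all admissible rates.

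## 4. Two players: the original statement in full

**Proof of descent under (b).** If $N=1$, then $\Phi=c_1$ and (a) applies. Let $N=2$, and consider the compact set
$$K=\{x\in\Delta:\ \text{each } x_{i\gamma}\text{ lies weakly between } p_{i\gamma}\text{ and }p'_{i\gamma}\}.$$
We show that no $x\ne p$ maximizes $\Psi$ on $K$. Then $p$ is the unique maximizer, and descent follows because $p'\in K$.

Let $x\in K$ with $x\ne p$. Put $g_i(\gamma)=x_{i\gamma}/p_{i\gamma}>0$ and $\rho_i=\max g_i/\min g_i$. Relabel the players so that $\rho_1\ge\rho_2$. Then $\rho_1>1$.

Let $g_1$ be largest at $\gamma$ and smallest at $\delta$. Since $g_1$ has mean $1$ under $p_1$ and $x\in K$,
$$r_1(\delta)\le g_1(\delta)<1<g_1(\gamma)\le r_1(\gamma).$$
Extend $w_1$ linearly to mixed strategies of player 2. Since $w_1>0$, equation (3) gives
$$\frac{w_1(\gamma,x_2)}{w_1(\delta,x_2)}\ \ge\ \frac{\min g_2\cdot w_1(\gamma,p_2)}{\max g_2\cdot w_1(\delta,p_2)}\ =\ \frac{r_1(\gamma)}{\rho_2\,r_1(\delta)}\ \ge\ \frac{\rho_1}{\rho_2}\ \ge\ 1 .$$
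The first inequality is strict if $\rho_2>1$, and the last is strict if $\rho_2=1$. So against $x_2$, strategy $\delta$ costs strictly more than $\gamma$.

Now move a little of player 1's probability from $\gamma$ to $\delta$. Both coordinates move towards $p$, so the profile stays in $K$. Her expected cost rises, and by (1) so does $\Psi$. ∎

## 5. From descent to convergence

This standard step, as in [10], gives the remaining assertions of Theorem 2. It applies whenever descent holds, including under Proposition 3.

Along an orbit, $\Psi(p(t))$ is nonincreasing and bounded, so it converges. By continuity, every limit point $y$ satisfies $\Psi(y')=\Psi(y)$, so $y$ is fixed. By compactness, it follows that $p(t+1)-p(t)\to0$.

If the fixed points are isolated, they are finite in number, since they form a compact set. A bounded sequence with vanishing steps and finitely many limit points converges.

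Finally, let $p(0)$ be interior, and suppose that $c_{i\gamma}<\hat c_i$ at the limit. Then the positive number $p_{i\gamma}(t)$ is multiplied by factors tending to a value greater than $1$. This contradicts $p_{i\gamma}(t)\le1$. So the limit is a Nash equilibrium. ∎

## 6. A bound in terms of the largest cost

The preceding sections do not depend on this one. We use Pinsker's inequality: distributions with relative entropy $H$ have total variation distance at most $\sqrt{H/2}$.

**Proof of descent under (c).** Let $\sigma_i^2=\mathbb E(r_i-1)^2$ and $\sigma^2=\sum_i\sigma_i^2$. Update the players one at a time, setting $q^i=(p'_1,\dots,p'_i,p_{i+1},\dots,p_N)$. By (1),
$$\Psi(q^i)-\Psi(q^{i-1})=\sum_\gamma(p'_{i\gamma}-p_{i\gamma})\,c_{i\gamma}(q^{i-1}).$$
With $c_{i\gamma}(p)=1/\epsilon_i-W_ir_i(\gamma)$ in place of $c_{i\gamma}(q^{i-1})$, this sum would equal $-W_i\sigma_i^2$.

The relative entropy of $q^{i-1}$ with respect to $p$ is
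$$\sum_{j<i}\mathbb E[r_j\log r_j]\le\sum_{j<i}\mathbb E[r_j(r_j-1)]\le\sigma^2.$$
So Pinsker's inequality gives $|c_{i\gamma}(q^{i-1})-c_{i\gamma}(p)|\le M\sigma/\sqrt2$. By Cauchy–Schwarz, $\sum_{i,\gamma}|p'_{i\gamma}-p_{i\gamma}|\le\sum_i\sigma_i\le\sqrt N\,\sigma$. Summing over $i$,
$$\Psi(p')-\Psi(p)\le-\sum_i\Big(W_i-M\sqrt{N/2}\Big)\sigma_i^2 .$$
Under (c) we have $W_i\ge1/\epsilon_i-M>M\sqrt{N/2}$. So the right side is negative unless $p'=p$. ∎

## 7. Sharpness

**The constant in (a) is optimal.** In the game of Section 2, add to every strategy one shared edge with costs $1,1,1,L$, where $L\ge1$. Take $\epsilon=1/(60+L)$. The functions $w_i$ are unchanged, so the rate is admissible and the orbit of period two persists. Meanwhile
$$\epsilon\max\Phi=\frac{175+L}{60+L}\longrightarrow1\qquad(L\to\infty).$$

**Part (b) fails for every $N\ge3$.** Take three players and two links, with costs $(451,595,595)$ and $(19,595,595)$, and let $\epsilon=1/600$. If every player uses link 1 with probability $x$, then
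$$\Psi=1065+144(1-x)^3+576x^3 .$$
At $x=1/6$, the expected link costs are $495$ and $579$. Since $\frac16(600-495)=\frac56(600-579)$, the update gives $x'=1/2$. So $\Psi$ *increases*, from $1151$ to $1155$. For $N>3$, add players whose only strategy is a private edge of cost $1$.

**The order in (c) is optimal.** Let $N=2m+2$ and $12/\sqrt N\le\epsilon<1$. Take two identical links with cost $1/2$ at loads up to $m+1$ and cost $1$ at larger loads. Then $M=1$, and the common rate $\epsilon$ is admissible. We show that there is an orbit of period two.

Let every player use link 1 with probability $x$, and put $B(x)=\Pr[\mathrm{Bin}(2m+1,x)\ge m+1]$. The expected link costs are $(1+B)/2$ and $(2-B)/2$. By (2), we have $x'=1-x$ exactly when
$$h(x):=2\log\frac{x}{1-x}+\log\frac{2-\epsilon(1+B(x))}{2-\epsilon(2-B(x))}=0 .$$
Here $h(1/2)=0$, and $h(x)\to-\infty$ as $x\to0$. The standard bound $\binom{2m}{m}\ge4^m/(2\sqrt m)$ gives
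$$B'(1/2)=(2m+1)\binom{2m}{m}4^{-m}\ge\frac{2m+1}{2\sqrt m}\ge\sqrt{N/2}.$$
Therefore
$$h'(1/2)=8-\frac{\epsilon B'(1/2)}{1-3\epsilon/4}\le 8-\frac{12}{\sqrt2}<0 .$$
So $h$ is positive just to the left of $1/2$ and has a zero $x\in(0,1/2)$. Since the links are identical, $x\mapsto1-x\mapsto x$.

In particular, no fixed positive rate guarantees convergence of (2) in all congestion games with costs in $(0,1]$.
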